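\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Redge}{R_{\mathrm{edge}}}
\newcommand{\Rall}{R_{\mathrm{all}}}
\newcommand{\E}{\mathbb{E}}

\title{Improved bounds on edge-ordered Ramsey numbers of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F^<$ be an $h$-uniform hypergraph with $n$ vertices and $m$ linearly ordered hyperedges.
Balko and Gli\v{s}i\'c proved that its $q$-color edge-ordered Ramsey number is at most $R^{O(m^2)}$, where $R$ is the ordinary Ramsey number of $F$.
We lower the exponent to $(n+4h)(d+11)$, where $d$ is the $h$-density of $F$.
For complete hypergraphs, this is $(1+o(1))m$.
For hypergraphs of bounded skeletal degeneracy, we lower the exponent to a constant, which replaces the previous bound $n^{O(n^2)}$ by a polynomial in $n$.
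For bounded maximum degree, we obtain $O(n^{d+26h})$.
Each of our hosts works for all orderings of $F$ at once, and for such hosts the last exponent is optimal up to an additive term $O(h)$.
The proofs use an entropy argument in place of hypergraph containers.
\end{abstract}

\section{Introduction}

Let $h\geq2$ and $q\geq1$ be integers.
For an $h$-uniform hypergraph $F$, we write $R_h(F;q)$ for its $q$-color Ramsey number, and we set $R_h(k;q)=R_h(K_k^{(h)};q)$.
An \emph{edge-ordered} hypergraph $F^<$ is obtained by listing the hyperedges of $F$ as $f_1<\dots<f_m$.
An edge-ordered $h$-uniform hypergraph $G^<$ is a \emph{host} for $F^<$ if every $q$-coloring of its hyperedges contains a monochromatic copy of $F$ whose hyperedges appear in the prescribed order.
The \emph{edge-ordered Ramsey number} $\Redge(F^<;q)$ is the least number of vertices of a host.

These numbers were introduced for graphs by Balko and Vizer~\cite{BV}.
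Fox and Li~\cite{FL} gave the first bounds of single-exponential type.
They also showed that two-color edge-ordered Ramsey numbers of graphs of bounded degeneracy are polynomial.
For $h\geq3$, finiteness follows from a theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}, and Fox and Li asked for reasonable estimates.
Balko and Gli\v{s}i\'c~\cite{BG} recently provided them by adapting the container argument of Conlon, Dellamonica, La Fleur, R\"odl, and Schacht~\cite{CDLRS}.
For $F$ with $n$ vertices and $m$ hyperedges, they proved
\begin{equation}\label{eq-BG}
\Redge(F^<;q)\leq\left(2^{m^2\ln(m+1)}R_h(F;q)^{mn}\right)^{C}
\quad\text{and}\quad
\Redge(F^<;q)\leq R_h(F;q)^{Cm^2},
\end{equation}
where $C=C(h,q)$.
To our knowledge, these are the best general bounds for $h\geq3$.

The bounds~\eqref{eq-BG} have the right order of the tower for complete hypergraphs whenever that order is known, but they say little about sparse ones.
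The \emph{skeleton} of $F$ is the graph in which two vertices are adjacent if they lie in a common hyperedge, and its degeneracy is the \emph{skeletal degeneracy} of $F$.
Ordinary Ramsey numbers are linear in $n$ when the maximum degree is bounded (see~\cite{CFS}).
Fox, Sankar, Simkin, Tidor, and Zhou~\cite{FSSTZ} extended this to bounded skeletal degeneracy.
For such hypergraphs with $\Theta(n)$ hyperedges, \eqref{eq-BG} gives only $n^{O(n^2)}$.
How large does the exponent of $R_h(F;q)$ need to be?

\section{Our results}

Throughout, $F$ is an $h$-uniform hypergraph with $n$ vertices and $m\geq2$ hyperedges.
Its \emph{$h$-density} is
\[
d(F)=\max\left\{\frac{e(F')-1}{v(F')-h}: F'\subseteq F,\ e(F')\geq2\right\}.
\]
We let $\Rall(F;q)$ be the least number of vertices of an edge-ordered hypergraph that is a host for all $m!$ orderings of $F$.
Thus, $\Redge(F^<;q)\leq\Rall(F;q)$ for every ordering $F^<$.
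Our first result improves~\eqref{eq-BG} for all hypergraphs.

\begin{theorem}\label{thm-general}
For all $h\geq2$ and $q\geq1$, every edge-ordered $h$-uniform hypergraph $F^<$ satisfies
\[
\Redge(F^<;q)\leq\Rall(F;q)\leq R_h(F;q)^{(n+4h)(d(F)+11)}.
\]
\end{theorem}

The exponent does not depend on $q$.
For fixed $h$, it is $O(nm^{1-1/h})$, so it is $O(m^{2-1/h})$ if $F$ has no isolated vertices.
It is $O(m)$ for regular hypergraphs.
For $F=K_n^{(h)}$, we have $d(F)=(m-1)/(n-h)$, and the exponent is $(1+o(1))m$.

For sparse hypergraphs, we show that the exponent is bounded.

\begin{theorem}\label{thm-degenerate}
For all $h\geq2$ and $q,s\geq1$, there is $C=C(h,q,s)$ such that every edge-ordered $h$-uniform hypergraph $F^<$ of skeletal degeneracy at most $s$ satisfies
\[
\Redge(F^<;q)\leq\Rall(F;q)\leq n^C\leq R_h(F;q)^C.
\]
\end{theorem}

This extends the polynomial bound of Fox and Li to every uniformity and every number of colors.
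For bounded maximum degree, we can locate the exponent much more precisely.

\begin{theorem}\label{thm-degree}
For all $h\geq2$ and $q,\Delta\geq1$, there is $C=C(h,q,\Delta)$ such that every $h$-uniform hypergraph $F$ of maximum degree at most $\Delta$ satisfies
\[
(m/3)^{m/n}\leq\Rall(F;q)\leq Cn^{d(F)+26h}.
\]
In particular, if $F$ is $\Delta$-regular and has no Berge cycle of length less than $\Delta+h$, then
\[
\Omega\left(n^{\Delta/h}\right)\leq\Rall(F;q)\leq O\left(n^{\Delta/h+27h}\right).
\]
\end{theorem}

All three theorems follow from a reduction to a simpler problem, in which every hyperedge is available at every position of the order.
We call $(M,T)$ a \emph{Ramsey pair} for $F$ and $q$ if, for every ordering $f_1<\dots<f_m$ of $F$ and every coloring $\chi\colon\binom{[M]}{h}\times[T]\to[q]$, there are an injection $\phi\colon V(F)\to[M]$ and \emph{labels} $\ell_1<\dots<\ell_m$ in $[T]$ such that
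\[
\chi(\phi(f_1),\ell_1)=\dots=\chi(\phi(f_m),\ell_m).
\]

\begin{theorem}\label{thm-transfer}
If $(M,T)$ is a Ramsey pair for $F$ and $q$, then
\[
\Rall(F;q)\leq\left\lceil (qTM^h)^{11}(qT)^{d(F)}\right\rceil.
\]
\end{theorem}

As in~\cite{BG}, we order the hyperedges of the host by independent random labels.
Our analysis of this host is different.
Suppose that many labelings admit a coloring with no monochromatic copy of $F^<$, and choose such a labeling and coloring at random.
We reveal everything about the hyperedges that meet a small set of vertices.
On another set of vertices, the labeled and colored hyperedges then become almost independent, while their labels remain almost uniform.
A second moment argument shows that independent hyperedges contain many monochromatic copies, which leads to a contradiction.

The conditioning step is a version of the pinning lemma of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}.
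We apply it to an exchangeable array, in the spirit of the proof of the Aldous--Hoover theorem~\cite{Ald}.
The Ramsey pair used for Theorem~\ref{thm-general} comes from the pigeonhole argument in~\cite{BG}.
The pairs used for Theorems~\ref{thm-degenerate} and~\ref{thm-degree} are found by dependent random choice, following Kostochka and R\"odl~\cite{KR} and~\cite{CFS,FSSTZ}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and abbreviate $d(F)$ to $d$.
Two hyperedges span at most $2h$ vertices, so $d\geq1/h$.
Any $u\geq h$ vertices of $F$ span at most $1+d(u-h)$ hyperedges.
Since $v-h\geq v/(h+1)$ for $v\geq h+1$, we also have
\begin{equation}\label{eq-density}
d\leq(h+1)\max_{F'\subseteq F}\frac{e(F')}{v(F')}.
\end{equation}
Hence $d\leq(h+1)m^{1-1/h}$.
Moreover, $d\leq2\Delta$ if $F$ has maximum degree at most $\Delta$, and $d\leq(h+1)\binom{s}{h-1}$ if $F$ has skeletal degeneracy at most $s$.

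We use $H(\cdot)$ for entropy and $D(X\|Y)$ for the relative entropy of the law of $X$ with respect to the law of $Y$, both with natural logarithms.
Besides the chain rule and the fact that conditioning does not increase entropy, we need the following transportation inequality.

\begin{lemma}[Marton~\cite{Mar}]\label{lem-marton}
Let $X$ and $Y$ be random vectors with $k$ coordinates in a finite set, and assume that the coordinates of $Y$ are independent.
Then $X$ and $Y$ can be coupled so that the expected number of coordinates in which they differ is at most $\sqrt{kD(X\|Y)/2}$.
\end{lemma}

\section{Proof of Theorem~\ref{thm-transfer}}

Let $(M,T)$ be a Ramsey pair for $F$ and $q$.
Then $M\geq n>h$ and $T\geq m\geq2$.
We put $P=qTM^h$ and fix, for now, an ordering $f_1<\dots<f_m$ of $F$.

An \emph{array} on a set $W$ assigns a \emph{label} from $[T]$ and a \emph{color} from $[q]$ to each $h$-subset of $W$.
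A \emph{copy} in an array is given by an injection $\phi\colon V(F)\to W$ such that $\phi(f_1),\dots,\phi(f_m)$ have the same color and strictly increasing labels.
For an array $y$, we let $\tau(y)$ be the minimum size of a family of $h$-sets that contains a hyperedge of every copy in $y$.
A random array is \emph{free} if its entries are independent and each label is uniform in $[T]$.
The color of an $h$-set in a free array may depend on its label in any way.

We first show that the copies in a free array are hard to destroy.

\begin{lemma}\label{lem-free}
If $Y$ is a free array on a set $W$ of size $w\geq M^2(qT)^d$, then $\E\,\tau(Y)\geq w^h/P^2$.
\end{lemma}

\begin{proof}
For $e\in\binom Wh$ and $\ell\in[T]$, choose a color $\chi(e,\ell)$ such that
\[
p(e,\ell)=\Pr[Y_e=(\ell,\chi(e,\ell))]\geq\frac1{qT}.
\]
For each $M$-set $A\subseteq W$, apply the definition of a Ramsey pair to $\chi$ on $A$, and fix the resulting injection $\phi$ and labels $\ell_1<\dots<\ell_m$.
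Write $e_i=\phi(f_i)$, $V_A=\phi(V(F))$, and $E_A=\{e_1,\dots,e_m\}$, and define
\[
I_A=\prod_{i=1}^m\frac{\mathbf 1[Y_{e_i}=(\ell_i,\chi(e_i,\ell_i))]}{p(e_i,\ell_i)}.
\]
If $I_A>0$, then $E_A$ forms a copy in $Y$.
By independence, $\E I_A=1$ and $\E[I_AI_B]\leq(qT)^{|E_A\cap E_B|}$ for all $M$-sets $A$ and $B$.

Let $I$ be the average of $I_A$ over all $M$-sets $A$, and let $I_e$ be the average of $I_A\mathbf 1[e\in E_A]$.
If a family $\mathcal Z$ contains a hyperedge of every copy in $Y$, then $I\leq\sum_{e\in\mathcal Z}I_e$.
Thus, $I\leq(\tau(Y)\sum_eI_e^2)^{1/2}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-CS}
1=(\E I)^2\leq\E\,\tau(Y)\cdot\E\sum_eI_e^2.
\end{equation}

The last expectation is at most the average of $|E_A\cap E_B|(qT)^{|E_A\cap E_B|}$ over all pairs $(A,B)$.
Fix $A$ and choose $B$ uniformly.
The probability that $|V_A\cap B|=u$ is at most $\binom nu(M/w)^u\leq(M^2/w)^u/u!$.
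In this case, $E_A\cap E_B$ is empty if $u<h$, and it has at most $1+d(u-h)$ elements otherwise.
Using $w\geq M^2(qT)^d$ and $m\leq T$, we obtain
\[
\E\sum_eI_e^2\leq m\sum_{u\geq h}\frac{(M^2/w)^u}{u!}(qT)^{1+d(u-h)}
\leq mqT\left(\frac{M^2}{w}\right)^h\sum_{u\geq2}\frac1{u!}\leq\frac{P^2}{w^h}.
\]
The lemma now follows from~\eqref{eq-CS}.
\end{proof}

The next lemma finds an almost free array inside any large symmetric family of arrays.

\begin{lemma}\label{lem-pinning}
Let $w\geq h$, $J\geq1$, and $N\geq2hJw$ be integers.
Let $\mathcal A$ be a set of arrays on $[N]$ that is invariant under permutations of $[N]$.
Assume that at least an $\exp(-N)$ fraction of all labelings $\binom{[N]}h\to[T]$ occur in members of $\mathcal A$.
Then there are a $w$-set $W\subseteq[N]$, a random array $X'$ on $W$ that is always a restriction of a member of $\mathcal A$, and a free array $Y$ on $W$ such that
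\[
D(X'\|Y)\leq\binom wh\left(\frac{\ln(qT)}J+\frac{2hJw\ln q+8}N\right).
\]
\end{lemma}

\begin{proof}
Choose $\lambda$ uniformly among the labelings that occur in $\mathcal A$.
Then choose $X$ uniformly among the members of $\mathcal A$ with labeling $\lambda$, and write $X_e=(\lambda_e,c_e)$.
The law of $X$ is invariant under permutations of $[N]$, and
\begin{equation}\label{eq-entropy}
H(\lambda)\geq\binom Nh\ln T-N.
\end{equation}

For $S\subseteq[N]$, let $Z_S=(X_e:e\cap S\neq\emptyset)$.
By symmetry, if $e$ is disjoint from $S$, then $H(X_e\mid Z_S)$ depends only on $|S|$.
We denote it by $a(|S|)$.
The function $a$ is non-increasing and takes values in $[0,\ln(qT)]$.
Therefore, there is $s\in\{0,w,\dots,(J-1)w\}$ with
\begin{equation}\label{eq-gap}
a(s)-a(s+w)\leq\frac{\ln(qT)}J.
\end{equation}
Fix disjoint sets $S,W\subseteq[N]$ of sizes $s$ and $w$.
Put $Z=Z_S$, and let $X_W$ be the restriction of $X$ to $W$.

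We first show that the entries of $X_W$ are almost independent given $Z$.
For $e\in\binom Wh$, every other $h$-subset of $W$ meets $W\setminus e$.
So $Z$ and all the other entries of $X_W$ are determined by $Z_{S\cup(W\setminus e)}$.
The set $S\cup(W\setminus e)$ is disjoint from $e$ and has at most $s+w$ elements.
The chain rule thus gives
\begin{equation}\label{eq-joint}
H(X_W\mid Z)\geq\binom wh a(s+w).
\end{equation}

Next, we show that the labels remain almost uniform.
The number $b=H(\lambda_e\mid Z)$ is the same for all $e$ disjoint from $S$.
Let $N_0$ be the number of $h$-sets disjoint from $S$, and let $N_1$ be the number of those meeting $S$.
Then
\[
H(\lambda)\leq H(Z)+N_0b\leq N_1\ln(qT)+N_0b.
\]
We have $N_1\leq\frac{hs}N\binom Nh\leq\frac12\binom Nh$ and $\binom Nh\geq N^2/4$.
Comparing with~\eqref{eq-entropy}, we get
\begin{equation}\label{eq-labels}
\ln T-b\leq\frac{N_1\ln q+N}{N_0}\leq\frac{2hs\ln q+8}N.
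\end{equation}

For each possible value $z$ of $Z$, let $X^z$ have the law of $X_W$ given $Z=z$.
Define a free array $Y^z$ on $W$ as follows.
If $e$ receives the label $\ell$, then its color has the law of $c_e$ given $\lambda_e=\ell$ and $Z=z$.
If this event has probability zero, the color is arbitrary.
Since $H(c_e\mid\lambda_e,Z)=a(s)-b$, averaging over $z$ gives
\[
\E_z\,D(X^z\|Y^z)=\binom wh\bigl(\ln T+a(s)-b\bigr)-H(X_W\mid Z).
\]
By~\eqref{eq-gap}, \eqref{eq-joint}, and~\eqref{eq-labels}, this is at most the bound in the statement.
We take $X'=X^z$ and $Y=Y^z$ for a value $z$ that does not exceed the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
Set $N=\lceil P^{11}(qT)^d\rceil$, $w=\lceil M^2(qT)^d\rceil$, and $J=P^5$.
Since $T\geq2$ and $M>h$, we have $4hqM^2\leq P^2$.
Together with $8\leq 2hJw$ and $1+\ln q\leq q$, this gives
\begin{equation}\label{eq-parameters}
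2hJw\ln q+8\leq2hJwq\leq4hqM^2P^5(qT)^d\leq P^7(qT)^d\leq N/P^4.
\end{equation}
In particular, $N\geq2hJw$.

Let $\mathcal A$ be the set of arrays on $[N]$ that contain no copy.
This set is invariant under permutations of $[N]$.
Call a labeling \emph{bad} if it occurs in a member of $\mathcal A$.
We claim that the fraction of bad labelings is less than $\exp(-N)$.

Suppose otherwise, and let $X'$ and $Y$ be given by Lemma~\ref{lem-pinning}.
By~\eqref{eq-parameters} and $\ln(qT)<P$, we have $D(X'\|Y)<2\binom wh/P^4$.
Lemma~\ref{lem-marton} couples $X'$ and $Y$ so that they differ in fewer than $\binom wh/P^2$ entries in expectation.
The array $X'$ contains no copy, so every copy in $Y$ uses one of these entries.
Hence $\E\,\tau(Y)<\binom wh/P^2$, which contradicts Lemma~\ref{lem-free} and proves the claim.

Since $N\geq T^{11}\geq m^{11}$, we have $m!\exp(-N)<1$.
So there is a labeling that is not bad for any of the $m!$ orderings of $F$.
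Sort the hyperedges of $K_N^{(h)}$ by their labels, with ties broken arbitrarily.
The resulting edge-ordered hypergraph is a host for every ordering of $F$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-general}, \ref{thm-degenerate}, and~\ref{thm-degree}}

It remains to find small Ramsey pairs.

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Let $M=R=R_h(F;q)$ and $T=qmR^n$, and consider $\chi\colon\binom{[R]}h\times[T]\to[q]$.
For each label $\ell$, the coloring $\chi(\cdot,\ell)$ contains a monochromatic copy of $F$.
This copy is described by an injection and a color, for which there are at most $qR^n$ possibilities.
Thus, $m$ different labels give the same injection and the same color.
Assigning these labels to $f_1,\dots,f_m$ in increasing order shows that $(M,T)$ is a Ramsey pair.

We have $m\leq R^h$.
Also $q\leq R^h$, as otherwise all hyperedges of $K_R^{(h)}$ could receive distinct colors.
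Therefore, $qT\leq R^{n+3h}$ and $qTM^h\leq R^{n+4h}$.
By Theorem~\ref{thm-transfer} and $hd\geq1$,
\[
\Rall(F;q)\leq\left\lceil R^{11(n+4h)+d(n+3h)}\right\rceil\leq R^{(n+4h)(d+11)}.\qedhere
\]
\end{proof}

For sparse hypergraphs, we use the following embedding lemma.
It is a variant of the pruning argument in~\cite[Section~2]{FSSTZ}, with an explicit dependence on the size of the embedded hypergraph.
A \emph{transversal} of disjoint sets $V_1,\dots,V_k$ consists of one vertex from each of them.

\begin{lemma}\label{lem-embedding}
Let $k,s,t,p,L$ be positive integers and let $\gamma\in(0,1]$ satisfy
\begin{equation}\label{eq-drc}
k\,2^{2^s}(kL)^s(p/L)^t<\gamma^{t^k}.
\end{equation}
Let $\mathcal K$ be a family of at least $\gamma L^k$ transversals of disjoint $L$-sets $V_1,\dots,V_k$.
Let $G$ be a hypergraph on at most $p$ vertices whose skeleton has a proper coloring with classes $U_1,\dots,U_k$.
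Assume that $V(G)$ is ordered so that each vertex has at most $s$ earlier neighbors in the skeleton.
Then there is an injection $\phi$ with $\phi(U_i)\subseteq V_i$ that maps every hyperedge of $G$ into a member of $\mathcal K$.
If $U_1$ is an initial segment of $V(G)$ and $V_1$ is linearly ordered, then $\phi$ can be chosen increasing on $U_1$.
\end{lemma}

\begin{proof}
For each $i$, let $S_i$ consist of $t$ vertices chosen from $V_i$ uniformly, independently, and with repetition.
A \emph{face} is a subset of a transversal.
A face $\sigma$ is \emph{good} if every transversal contained in $\sigma\cup S_1\cup\dots\cup S_k$ belongs to $\mathcal K$.
Applying Jensen's inequality once for each part shows that the empty face is good with probability at least $\gamma^{t^k}$.

Consider an index $i$ and a nonempty family $\Sigma$ of faces that avoid $V_i$ and together cover at most $s$ vertices.
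There are at most $k2^{2^s}(kL)^s$ such pairs $(i,\Sigma)$.
Let $A(i,\Sigma)$ be the set of all $v\in V_i$ such that, for each $\sigma\in\Sigma$, every transversal contained in $\{v\}\cup\sigma\cup\bigcup_{j\neq i}S_j$ belongs to $\mathcal K$.
This set does not depend on $S_i$.
So the probability that $|A(i,\Sigma)|<p$ and $S_i\subseteq A(i,\Sigma)$ is at most $(p/L)^t$.
By~\eqref{eq-drc}, we can fix $S_1,\dots,S_k$ so that the empty face is good and this event occurs for no pair $(i,\Sigma)$.

Now suppose that all faces in $\Sigma$ are good.
Then $S_i\subseteq A(i,\Sigma)$, and hence $|A(i,\Sigma)|\geq p$.
Moreover, $\sigma\cup\{v\}$ is good for all $\sigma\in\Sigma$ and $v\in A(i,\Sigma)$.

We embed the vertices of $G$ in order, keeping the image of the embedded part of every hyperedge good.
To embed $u\in U_i$, let $\Sigma$ consist of the empty face and the current images of the hyperedges containing $u$.
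These faces are good, avoid $V_i$, and cover at most $s$ vertices.
So we can map $u$ to any unused vertex of $A(i,\Sigma)$, and such a vertex exists.
At the end, the image of each hyperedge is good, and therefore it lies in a member of $\mathcal K$.
If $U_1$ is an initial segment, then all its vertices have $\Sigma=\{\emptyset\}$, and we can embed them into $A(1,\{\emptyset\})$ in increasing order.
\end{proof}

The two remaining proofs start in the same way.
Let $k\geq h$ be a constant such that the skeleton of $F$ is $k$-colorable, and put
\[
K=R_h(k;q)\qquad\text{and}\qquad Q=q\binom Kk.
\]
For an integer $L$ to be chosen later, we set $M=KL$ and split $[M]$ into $L$-sets $V_1,\dots,V_K$.
Fix an ordering of $F$ and a coloring $\chi\colon\binom{[M]}h\times[T]\to[q]$.
For every transversal $x$ of $V_1,\dots,V_K$ and every label $\ell$, there are $B\in\binom{[K]}k$ and $c\in[q]$ such that the vertices of $x$ in the parts indexed by $B$ span a clique of color $c$ in $\chi(\cdot,\ell)$.
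We choose one such pair $(B,c)$ and call it the \emph{type} of $(x,\ell)$.
There are $Q$ possible types.

\begin{proof}[Proof of Theorem~\ref{thm-degenerate}]
We take $k=s+1$ and $T=m^Q$, and we identify the labels with the lexicographically ordered words in $[m]^Q$.
For a word $u$ of length at most $Q$, let $I(u)$ be the interval of labels that begin with $u$.

We claim that, for every transversal $x$, there are a word $u$ of length less than $Q$ and a type $(B,c)$ such that each of $I(u1),\dots,I(um)$ contains a label $\ell$ for which $(x,\ell)$ has type $(B,c)$.
Suppose not.
Enumerate the types, start with the empty word, and in the $j$th step append a letter so that the new interval avoids the $j$th type.
After $Q$ steps, we reach a label with no type, which is impossible.

There are at most $QT$ triples $(u,B,c)$.
So one triple works for at least a $\gamma=1/(QT)$ fraction of all $x$.
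Let $\mathcal K$ consist of the restrictions of these transversals to the parts indexed by $B$.
Then $|\mathcal K|\geq\gamma L^k$.
Furthermore, for each $h$-subset $e$ of a member of $\mathcal K$ and each $i\in[m]$, there is $\ell\in I(ui)$ with $\chi(e,\ell)=c$.

We apply Lemma~\ref{lem-embedding} to $G=F$ with $p=n$ and $t=s+1$.
Condition~\eqref{eq-drc} holds as soon as
\[
L>k^{s+1}2^{2^s}n^{s+1}(QT)^{t^k}.
\]
Given the resulting injection $\phi$, we choose $\ell_i\in I(ui)$ with $\chi(\phi(f_i),\ell_i)=c$ for every $i\in[m]$.
These labels are increasing, so $(M,T)$ is a Ramsey pair.
Since $m\leq n^h$, both $M$ and $T$ can be bounded by a power of $n$ whose exponent depends only on $h$, $q$, and $s$.
By~\eqref{eq-density}, $d$ is bounded in terms of $h$ and $s$.
Theorem~\ref{thm-transfer} completes the proof.
\end{proof}

When the degrees are bounded, an almost linear number of labels suffices, because the labels can be embedded as additional vertices.

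\begin{proof}[Proof of Theorem~\ref{thm-degree}]
We take $k=(h-1)\Delta+1$ and $T=L$.
Some type $(B,c)$ is shared by at least a $1/Q$ fraction of all pairs $(x,\ell)$.
We regard the set of labels as a new part and place it before the parts indexed by $B$.
Let $\mathcal K$ consist of all transversals $\{\ell\}\cup y$ of these $k+1$ parts such that $y$ spans a clique of color $c$ in $\chi(\cdot,\ell)$.
Then $|\mathcal K|\geq L^{k+1}/Q$.

Let $G$ be obtained from $F$ by adding a new vertex $z_i$ to each hyperedge $f_i$.
The vertices $z_1,\dots,z_m$ form a new color class, and we list them first, in this order.
Every vertex has at most $s=h\Delta$ neighbors in the skeleton of $G$.
We set
\[
p=n+m,\qquad t=(2\Delta+1)s,\qquad L=\left\lceil C_0\,p^{1+1/(2\Delta)}\right\rceil.
\]
Since $t/(t-s)=1+1/(2\Delta)$, we have $L^s(p/L)^t\leq C_0^{s-t}$.
Thus, for a sufficiently large $C_0=C_0(h,q,\Delta)$, condition~\eqref{eq-drc} holds with $k+1$ parts and $\gamma=1/Q$.
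Lemma~\ref{lem-embedding} gives an injection $\phi$ such that $\phi(z_1)<\dots<\phi(z_m)$ and $\chi(\phi(f_i),\phi(z_i))=c$ for every $i$.
So $(KL,L)$ is a Ramsey pair.

By Theorem~\ref{thm-transfer}, $\Rall(F;q)=O(L^{11h+11+d})$, where $L=O(n^{1+1/(2\Delta)})$.
The upper bound follows, since $d\leq2\Delta$ and $h\geq2$ give
\[
\left(1+\frac1{2\Delta}\right)(11h+11+d)\leq\frac32(11h+11)+d+1\leq d+26h.
\]

For the lower bound, consider a host on $N$ vertices for all orderings of $F$.
Each embedding of $F$ into the host induces exactly one ordering of the hyperedges of $F$, and every ordering must arise.
Therefore, $N^n\geq m!\geq(m/3)^m$.

Finally, assume that $F$ is $\Delta$-regular and has no Berge cycle of length less than $\Delta+h$.
Then $m/n=\Delta/h$, and it suffices to check that $d\leq\Delta/h+1$.
Let $F'\subseteq F$ have $v$ vertices and $r\geq2$ hyperedges.
If $v\geq\Delta+h$, then $r\leq\Delta v/h$ gives
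\[
\frac{r-1}{v-h}\leq\frac\Delta h+\frac\Delta{v-h}\leq\frac\Delta h+1.
\]
Otherwise, $F'$ has no Berge cycle.
Then $v\geq r(h-1)+1$, and so $(r-1)/(v-h)\leq1$.
\end{proof}

\paragraph{Remark.}
The strongest natural statement would be $\Redge(F^<;q)\leq R_h(F;q)^{C}$ for all $F^<$, with $C$ depending only on $h$ and $q$.
We do not prove this, and for complete hypergraphs our exponent is still linear in $m$.
The corresponding statement for $\Rall$ is false.
Indeed, for fixed $\Delta$, a $\Delta$-regular hypergraph has $R_h(F;q)=O(n)$, while $\Rall(F;q)=\Omega(n^{\Delta/h})$ by Theorem~\ref{thm-degree}.
Any proof of the statement for $\Redge$ must therefore use hosts that depend on the prescribed ordering.

\end{document}
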